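\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\d{{\rm d}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}

\begin{document}

\title{The Exact Coverage-Optimal Density of Downlink Satellite Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Park, Choi, and Lee derived the coverage probability of a Poisson satellite downlink. By maximizing a lower bound on it under Rayleigh fading, they concluded that the best mean number of visible satellites varies logarithmically with the altitude. We solve the optimization problem for the exact coverage probability. We first give a coverage expression that holds for arbitrary fading and whose coefficients are nonnegative and independent of the density. It shows that the interference-limited coverage has a unique maximizer, which is the root of one monotone equation. As the altitude tends to zero, the optimal mean number converges to a finite limit at a linear rate. The logarithmic law therefore fails at low altitude for every fading distribution. For Nakagami fading with any real $m\geq1$, we prove that the optimal mean number is strictly decreasing in the altitude, and we determine it up to an additive constant that is uniform over all altitudes and thresholds. With thermal noise, uniqueness persists under Rayleigh fading at every noise level and under Nakagami fading below an explicit level, while unimodality can fail for general fading.
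\end{abstract}

\section{Introduction}
A sparse constellation often leaves a user with no satellite in view, and a dense one exposes the user to many co-channel interferers. The density that balances these two effects, and its dependence on the altitude, are basic quantities in the design of low Earth orbit (LEO) networks. Stochastic geometry provides exact formulas for the coverage probability, but the location of the maximum is hard to read from them. In this paper we determine that location without replacing the coverage probability by a bound.

\subsection{Related Work}
Downlink coverage has been computed for binomial \cite{okati}, Poisson \cite{park}, Cox \cite{cox}, and Walker \cite{walker} constellations. Numerical studies such as \cite{wang} show that it first rises and then falls as satellites are added.

Our starting point is the work of Park, Choi, and Lee \cite{park}. Their Theorem~1 expresses the signal-to-interference ratio (SIR) coverage for integer Nakagami parameter $m$ through derivatives of a Laplace transform. Their Theorem~3 maximizes a lower bound on this expression for $m=1$, and the logarithmic altitude law is read from that maximizer. Choi \emph{et al.} \cite{shadow} later obtained an optimal density for strongest-satellite association, again for a lower bound. We know of no earlier result on the uniqueness or the altitude dependence of the maximizer of the exact coverage.

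For planar networks, Zhang and Andrews \cite{zhang} proved that SIR coverage decreases with the density under dual-slope path loss and arbitrary fading. Nguyen and Kountouris \cite{nguyen} gave conditions under which coverage with noise is maximized at a finite density. A satellite user sees only a finite region, which may be empty. Already without noise, one must therefore compare the rates of two opposing effects. We do so using relative distances, a viewpoint due to Ganti and Haenggi \cite{ganti}, together with classical tools from stochastic ordering \cite{ss,bmp} and total positivity \cite{karlin}.

\subsection{Contributions}
Let $N^\star$ denote the mean number of visible satellites that maximizes the exact coverage.
\begin{itemize}
\item We show that one more visible satellite acts on the SIR exactly as one more interferer with an explicit distribution, even though the serving satellite may change. This gives a coverage expression with nonnegative coefficients for arbitrary fading (Theorem~\ref{th:exact}).
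\item For arbitrary fading, we prove that $N^\star$ is unique, at least one, and bounded uniformly in the altitude. We also compute its slope at zero altitude (Theorem~\ref{th:opt}). This disproves the low-altitude logarithmic law for the exact coverage.
\item For every real $m\geq1$, we prove that $N^\star$ is strictly decreasing in the altitude (Theorem~\ref{th:mono}). We give a formula for $N^\star$ whose error is bounded uniformly in the altitude and the threshold (Theorem~\ref{th:law}).
\item We extend uniqueness to networks with noise, at all noise levels for $m=1$ and below an explicit level for $m>1$ (Theorem~\ref{th:noise}).
\end{itemize}
Section II sets up the model and Section III derives the coverage expression. Section IV treats the optimal density, Section V compares it with the rule of \cite{park}, and Section VI concludes. The longer proofs are in the appendices.

\section{System Model}
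We use the model of \cite{park}, with more general fading.

\subsection{Network Model}
Satellites form a Poisson point process (PPP) of density $\lambda$ on a sphere of radius $R_{\sf S}=R_{\sf E}+h$, where $R_{\sf E}$ is the radius of the Earth and $h$ is the altitude. A ground user sees the cap $\mathcal A$ above its horizon. This cap has area $2\pi R_{\sf S}h$, and its points lie at distances between $h$ and $R_{\rm max}=(R_{\sf S}^2-R_{\sf E}^2)^{1/2}$.

The part of $\mathcal A$ within distance $r$ has area $\pi(R_{\sf S}/R_{\sf E})(r^2-h^2)$. Hence the normalized squared distances $t_i=r_i^2/R_{\rm max}^2$ of the visible satellites form a homogeneous PPP on $[a,1]$ with mean number of points $N$, where
\begin{equation}
a=\frac{h}{h+2R_{\sf E}},\qquad N=2\pi R_{\sf S}h\lambda .
\end{equation}
We write $t_i=a+(1-a)U_i$ with $U_i$ independent and uniform on $[0,1]$. This also defines the model at $a=0$ and $a=1$, which correspond to $h\to0$ and $h\to\infty$.

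\subsection{Path-Loss and Channel Models}
The path loss is $r^{-\alpha}$ with $\alpha>0$, and we put $\beta=\alpha/2$. The nearest satellite serves the user with fading power $H_1$. The other visible satellites interfere with relative antenna gain $\bar G>0$, and their fading powers $H_2,H_3,\ldots$ are copies of a variable $H$. All fading powers are independent of each other and of the locations.

By \emph{arbitrary fading} we mean that $H_1$ and $H$ have any two distributions on $(0,\infty)$. By \emph{Nakagami-$m$ fading} we mean that both have the density
\begin{equation}
f(x)=m^mx^{m-1}e^{-mx}/\Gamma(m).
\end{equation}
The case $m=1$ is Rayleigh fading.

\subsection{Performance Metric}
Let $\gamma>0$ be the threshold on the signal-to-interference-plus-noise ratio. Let $\bar\sigma^2$ be the noise power divided by the transmit power and the serving antenna gain. Put
\begin{equation}
\theta=\bar G\gamma,\qquad s=\gamma\bar\sigma^2R_{\rm max}^{\alpha},\qquad T=t_1=\min_it_i,\qquad J=\sum_{i\geq2}H_i(T/t_i)^\beta .
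\end{equation}
The user is covered when the cap is nonempty and
\begin{equation}
H_1\geq\theta J+sT^\beta .
\end{equation}
We denote the probability of this event by $P(N;a)$, or simply $P(N)$. Primes on $P$ denote derivatives in $N$. As in the theorems of \cite{park}, we take $s=0$, except in Section~\ref{sec:noise}.

\section{Coverage Probability Analysis}

\subsection{Statistical Properties}
Given exactly $n$ visible satellites, write $T_n$ and $J_n$ for $T$ and $J$, and write $p_n=p_n(a)$ for the coverage probability. Thus $p_0=0$ and $p_1=1$. With $\pi_n=e^{-N}N^n/n!$,
\begin{equation}\label{eq:mix}
P(N)=\sum_{n\geq0}p_n\pi_n,\qquad P'(N)=\sum_{n\geq0}(p_{n+1}-p_n)\pi_n .
\end{equation}
This mixture is noted in \cite[Remark~1]{park}, where it is set aside as intractable. We make use of it by comparing consecutive terms. For $t\in[0,1]$ and an independent $U$ uniform on $[0,1]$, define
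\begin{equation}
Y_t=\frac{t}{t+(1-t)U},\qquad X_t=HY_t^\beta .
\end{equation}
Given $T_n=t$, the variable $J_n$ is a sum of $n-1$ independent copies of $X_t$.

\begin{lemma}[Adding one satellite]\label{lem:add}
Let $a\in[0,1]$ and $n\geq1$. The networks with $n$ and $n+1$ visible satellites can be coupled, with the same $H_1$, so that
\begin{equation}
J_{n+1}=J_n+H\max\{T_n,Y_a\}^\beta,
\end{equation}
where $H_1$, $H$, $Y_a$, and $(T_n,J_n)$ are independent. In this coupling, $T_{n+1}=T_n$ whenever $Y_a>T_n$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:add}.
\end{proof}

\subsection{Exact Expression}
\begin{theorem}\label{th:exact}
Assume arbitrary fading and $a\in[0,1]$. For $n\geq1$, let
\begin{equation}\label{eq:d}
d_n=\P\left[\theta J_n\leq H_1<\theta J_n+\theta H\max\{T_n,Y_a\}^\beta\right],\qquad D(N)=\sum_{n\geq1}d_n\frac{N^n}{n!}.
\end{equation}
Then $d_n=p_n-p_{n+1}$, so $\sum_nd_n\leq1$, and
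\begin{equation}\label{eq:exact}
P(N)=1-e^{-N}-\sum_{n\geq1}d_n\sum_{k>n}\pi_k,\qquad P'(N)=e^{-N}\left(1-D(N)\right).
\end{equation}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:add} gives $p_n-p_{n+1}=d_n$. Insert $p_0=0$ and $p_k=1-\sum_{1\leq n<k}d_n$ for $k\geq1$ into \eqref{eq:mix}.
\end{proof}

{\bf Remark 1:} The coefficients do not involve the density, so they need to be computed only once. For Nakagami fading with integer $m$, we have $\P[H_1\geq x]=[z^{m-1}]\,e^{-mx(1-z)}/(1-z)$, where $[z^k]$ extracts a Taylor coefficient; compare \cite{yu}. Conditioning on $T_n$ gives, for $a<1$,
\begin{equation}
p_n=\frac{n}{(1-a)^n}\,[z^{m-1}]\,\frac1{1-z}\int_a^1\left(\int_t^1\frac{\d v}{\left(1+\theta(1-z)(t/v)^\beta\right)^m}\right)^{n-1}\d t .
\end{equation}

\section{Optimal Satellite Density}

\subsection{Arbitrary Fading}
\begin{theorem}\label{th:opt}
Assume arbitrary fading, and fix $\alpha,\theta>0$.
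\begin{enumerate}
\item For each $a\in[0,1]$, the equation $D(N)=1$ has a unique positive root $N^\star=N^\star(a)$. The coverage is strictly increasing on $[0,N^\star]$ and strictly decreasing on $[N^\star,\infty)$. The unique optimal density is therefore $\lambda^\star=N^\star/(2\pi R_{\sf S}h)$.
\item There is a $k\geq1$ with $q:=1-p_{k+1}(0)>0$. For any such $k$ and all $a\in[0,1]$,
\begin{equation}\label{eq:bounds}
1\leq N^\star(a)\leq\max\left\{1/q,\ (k!/q)^{1/k}\right\}.
\end{equation}
\item Let $N_0=N^\star(0)$. As $h\to0$,
\begin{equation}\label{eq:slope}
N^\star=N_0-\left(N_0+\frac{1-P(N_0;0)}{|P''(N_0;0)|}\right)\frac{h}{2R_{\sf E}}+o(h).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:opt}.
\end{proof}

In particular, no choice of fading, path-loss exponent, and threshold makes $N^\star$ grow like $\ln(1/h)$ as $h\to0$. The optimal density satisfies $\lambda^\star\sim N_0/(2\pi R_{\sf E}h)$.

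\subsection{Altitude Law under Nakagami Fading}
The qualitative conclusion of \cite{park}, that higher constellations call for fewer visible satellites, does hold for the exact coverage.

\begin{theorem}\label{th:mono}
Under Nakagami-$m$ fading with real $m\geq1$, the function $N^\star(a)$ is continuous and strictly decreasing on $[0,1]$. Consequently, with $N_\infty=N^\star(1)$,
\begin{equation}
N_\infty<N^\star<N_0\qquad\text{for all }0<h<\infty,
\end{equation}
and both bounds are the best possible ones that are independent of $h$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:mono}.
\end{proof}

\begin{corollary}\label{cor:ray}
Under Rayleigh fading, at every altitude,
\begin{equation}
(1+\theta)\ln\left(1+\frac1\theta\right)=N_\infty<N^\star<\left(\int_0^1\frac{\theta r^\beta}{1+\theta r^\beta}\,\d r\right)^{-1}.
\end{equation}
\end{corollary}
\begin{proof}
At $a=1$ we have $p_n=(1+\theta)^{1-n}$, so $D(N)=\theta(e^{N/(1+\theta)}-1)$. At $a=0$, Lemma~\ref{lem:add} shows that $J_2$ is distributed as $HU^\beta$, so the integral equals $1-p_2(0)$. Apply Theorem~\ref{th:mono}, and \eqref{eq:bounds} with $k=1$.
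\end{proof}

{\bf Remark 2:} Theorem~\ref{th:mono} does not extend to arbitrary fading. Take $\alpha=2$, $\theta=1$, and $H=1$. Let $H_1=1/2$ with probability $\epsilon$ and $H_1=A$ otherwise, and let $A\to\infty$. At $a=2/3$ we get $D(N)\to\epsilon N$. At $a=1/3$ we get $D(N)\to\epsilon((1-b)N+bN^2/2)$, where $b=\P[J_2\leq1/2]>0$. The first root tends to $1/\epsilon$, and the second to a limit of at most $\sqrt{2/(b\epsilon)}$. Hence $N^\star(1/3)<N^\star(2/3)$ for small $\epsilon$ and large $A$.

To state the law that replaces the logarithmic one, define
\begin{equation}
\ell=\ln\left(e+\frac1\theta\right),\qquad \Lambda(t)=\E[Y_t^\beta]=\frac{t}{1-t}\int_1^{1/t}u^{-\beta}\,\d u,
\end{equation}
with $\Lambda(0)=0$ and $\Lambda(1)=1$.

\begin{theorem}\label{th:law}
Under Nakagami-$m$ fading with real $m\geq1$, for all $a\in[0,1]$ and all $\theta>0$,
\begin{equation}\label{eq:law}
N^\star=m\ell-(m-1)\ln\left(\ell\,\Lambda(\max\{a,1/\ell\})\right)-\ln\left(\Lambda(a)+\ell^{-\alpha/2}\right)+O(1).
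\end{equation}
The error is bounded by a constant that depends only on $m$ and $\alpha$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:law}.
\end{proof}

For $\alpha=2$ we have $\Lambda(t)=t\ln(1/t)/(1-t)$. For $\alpha>2$, the ratio $\Lambda(t)/t$ lies between two positive constants, which gives the following simpler form.

\begin{corollary}
For $m\geq1$ and $\alpha>2$, uniformly in $a$ and $\theta$,
\begin{equation}
N^\star=m\ell-(m-1)\ln(1+a\ell)+\ln\frac1{a+\ell^{-\alpha/2}}+O(1).
\end{equation}
In particular, $N_0-N_\infty=(m-1+\alpha/2)\ln\ell+O(1)$.
\end{corollary}

Thus a term $\ln(1/a)$ is present, but it saturates at $a\approx\ell^{-\alpha/2}$. For small $\theta$ the optimum is of order $\ln(1/\theta)$, and the entire range of altitudes changes it only by order $\ln\ln(1/\theta)$.

\subsection{Effect of Noise}\label{sec:noise}
\begin{theorem}\label{th:noise}
Let $0<a<1$ and $s>0$. The coverage increases strictly in $N$ up to a unique finite maximizer and decreases strictly afterwards in each of the following cases:
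\begin{enumerate}
\item $H_1$ is exponential with unit mean, while $H$ and $s$ are arbitrary;
\item the fading is Nakagami-$m$ with real $m\geq1$, and $s\leq\ln(1+\theta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:noise}.
\end{proof}

{\bf Remark 3:} With noise, some assumption on the fading is necessary. Take $\alpha=2$, $a=1/2$, $s=1$, and $\theta=2\epsilon$ with $\epsilon<0.01$. Let every fading power equal $0.505$ with probability $\epsilon$ and $(1+\epsilon)/2$ otherwise. A serving satellite with the smaller fading power provides coverage exactly when it is alone and $T\leq(1+\epsilon)/2$. Therefore, as $\epsilon\to0$,
\[
P(N)/\epsilon\to Ne^{-N}+1-e^{-N/100}.
\]
The limit exceeds $0.37$ at $N=1$ and at $N=100$, and it is below $0.09$ at $N=5$. So $P$ is not unimodal for small $\epsilon$.

\section{Numerical Examples}
In our notation, the maximizer of the Rayleigh lower bound in \cite[Theorem~3]{park} is
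\begin{equation}
N^{\rm L}=\frac1{1+\eta}\ln\left(1+\frac{(1+\eta)(1-a)}{\eta a}\right),\qquad \eta=\int_1^{1/a}\frac{\theta\,\d u}{\theta+u^\beta}.
\end{equation}
That theorem is correct as a statement about the bound. However, $N^{\rm L}$ can differ from $N^\star$ by an unbounded factor in either direction. All numbers below come from closed forms.

{\bf Too many satellites:} For $\alpha>2$, the quantity $\eta$ has a finite limit as $h\to0$, so $N^{\rm L}/N^\star\to\infty$. For example, when $\alpha=4$ and $\theta=1$, Corollary~\ref{cor:ray} gives $1.38<N^\star<4.66$ at every altitude.

{\bf Too few satellites:} For $\alpha=2$ we have $\eta=\theta\ln\frac{\theta+1/a}{\theta+1}$, so $N^{\rm L}\to1/\theta$ as $h\to0$. Moreover, $P(N^{\rm L})\leq1-e^{-N^{\rm L}}$, while $P(N^\star)\geq P(1)\geq1/e$. The ratio $P(N^{\rm L})/P(N^\star)$ can thus be arbitrarily small. The gap is also visible at LEO altitudes. For $R_{\sf E}=6350$ km, $h=500$ km, $\bar G=0.1$, and $\gamma=20$ dB, we find $N^{\rm L}\approx0.258$, with coverage below $0.23$. The true optimum satisfies $1.04<N^\star<1.32$, with coverage above $0.36$.

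\section{Conclusions}
The exact SIR coverage of a Poisson satellite downlink has a single maximum under any fading, and the optimal mean number of visible satellites stays bounded as the altitude decreases. Under Nakagami fading with $m\geq1$, this number decreases strictly with the altitude and is given by \eqref{eq:law} up to a bounded error. We have not settled whether Theorem~\ref{th:mono} holds for $1/2\leq m<1$, or whether the coverage remains unimodal when $m>1$ and $s>\ln(1+\theta)$. Remarks 2 and 3 show that any proof of these statements must use the form of the fading distribution.

\appendices

\section{Proof of Lemma \ref{lem:add}}\label{app:add}
For $a=1$ all distances coincide and the claim is immediate. Let $a<1$. In the network with $n+1$ satellites, list the $n$ ratios $t_i/T_{n+1}$, $i\geq2$, in uniformly random order as ${\bf u}$, and put $M=\max_iu_i$. The pair $(T_{n+1},{\bf u})$ has density
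\begin{equation}\label{eq:target}
\frac{(n+1)t^n}{(1-a)^{n+1}}\quad\text{on}\quad\Omega=\{(t,{\bf u}):{\bf u}\in[1,\infty)^n,\ a\leq t\leq1/M\}.
\end{equation}

Now start from $n$ satellites. Append $1/\max\{T_n,Y_a\}$ to their $n-1$ ratios and shuffle the list, which we again call ${\bf u}$. For $a>0$, the variable $1/Y_a$ is uniform on $[1,1/a]$, with density $a/(1-a)$. For $a=0$ it is infinite.

On the event $Y_a>T_n$, set $T_{n+1}=T_n$. This event contributes the density $nat^{n-1}/(1-a)^{n+1}$ on $\Omega$.

Given $T_n=t$, the event $Y_a\leq T_n$ has probability $(1-a/t)/(1-a)$. On this event the new ratio is the largest one, so $t=1/M$ and $|\d t|=M^{-2}\d M$. The shuffle puts the new ratio in a prescribed position with probability $1/n$. This event therefore contributes to the law of ${\bf u}$ the density
\begin{equation}
\frac1n\cdot\frac{nM^{-(n-1)}}{(1-a)^n}\cdot\frac1{M^2}\cdot\frac{1-aM}{1-a}
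=\int_a^{1/M}\frac{(n+1)t^n-nat^{n-1}}{(1-a)^{n+1}}\,\d t .
\end{equation}
The integrand is nonnegative because $t\geq a$. On this event, draw $T_{n+1}$ given ${\bf u}$ from the density proportional to the integrand.

The two contributions add up to \eqref{eq:target}. Finally, keep the old fading powers with their ratios and give the new ratio an independent fading power $H$. Since $J_{n+1}$ is the sum of the fading powers weighted by $u_i^{-\beta}$, the lemma follows.

\section{Proof of Theorem \ref{th:opt}}\label{app:opt}
Choose $A,b>0$ with $\P[H_1\leq A]>0$ and $\P[H\geq b]>0$, and take $k>2^\beta A/(\theta b)$. Consider $k+1$ satellites at $a=0$. With positive probability, all $t_i$ lie in $[1/2,1]$, $H_1\leq A$, and all other fading powers are at least $b$. The user is then not covered, so $q>0$.

Fix any $k$ with $q>0$. Each ratio $(a+(1-a)\min_jU_j)/(a+(1-a)U_i)$ is nondecreasing in $a$, so $p_{k+1}(a)\leq p_{k+1}(0)$. Hence $\sum_{n\leq k}d_n\geq q$ for every $a$. It follows that $D$ increases strictly from $0$ to $\infty$, with $D'(N)>0$ for $N>0$. Part 1 now follows from \eqref{eq:exact}.

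Since $D(1)\leq\sum_nd_n\leq1$, we have $N^\star\geq1$. The sequence $N^n/n!$ is log-concave in $n$, so its minimum over $1\leq n\leq k$ is attained at an endpoint. Thus $D(N)\geq q\min\{N,N^k/k!\}$, and setting $N=N^\star$ proves part 2.

For part 3, let $n\geq1$ and $g_n(t)=\P[H_1\geq\theta J_n\mid T_n=t]$. This function does not depend on $a$. It is continuous on $[0,1)$ with $g_n(0)=1$, because $X_t$ is almost surely continuous in $t$, has no atoms for $0<t<1$, and vanishes at $t=0$. We have
\begin{equation}\label{eq:pg}
p_n(a)=\frac{n}{(1-a)^n}\int_a^1(1-t)^{n-1}g_n(t)\,\d t,\qquad \frac{\d p_n}{\d a}=\frac{n}{1-a}\left(p_n(a)-g_n(a)\right).
\end{equation}
The derivative is at most $n/(1-a)$ in absolute value. So \eqref{eq:mix} may be differentiated term by term, and $P'$ is continuously differentiable in $(N,a)$ for $0\leq a<1$. Using $\sum_nnp_n\pi_n=N(P+P')$, we obtain at $a=0$
\[
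\partial_aP=-\sum_nn(1-p_n)\pi_n=-N(1-P-P').
\]
Differentiate in $N$ and set $N=N_0$, where $P'=0$ and $P''=-e^{-N_0}D'(N_0)<0$. This gives $\partial_aP'=-(1-P)+N_0P''$. By the implicit function theorem, the right derivative of $N^\star$ at $a=0$ is
\[
-\frac{\partial_aP'}{P''}=-N_0-\frac{1-P}{|P''|}.
\]
Since $a=h/(2R_{\sf E})+O(h^2)$, this proves \eqref{eq:slope}.

\section{Proof of Theorem \ref{th:mono}}\label{app:mono}
A real random variable has \emph{increasing failure rate} (IFR) if its survival function is log-concave. We write $A\leq_{\rm hr}B$ if
\[
\P[A>y]\,\P[B>x]\leq\P[A>x]\,\P[B>y]\qquad\text{for all }x\leq y.
\]
We use three classical facts.
\begin{itemize}
\item[(F1)] Integrating a log-concave function over some of its variables gives a log-concave function \cite{prekopa}.
\item[(F2)] A sum of independent IFR variables is IFR \cite{bmp}.
\item[(F3)] If $(A_i,B_i)$ are independent pairs of IFR variables with $A_i\leq_{\rm hr}B_i$, then $\sum_iA_i\leq_{\rm hr}\sum_iB_i$ \cite[Theorem~1.B.4]{ss}.
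\end{itemize}

{\bf Step 1: The margin of a covered user.} Let $F_t$ be the distribution function of $X_t$, for $0<t<1$. The density of $\ln H$ is proportional to $\exp(m\xi-me^\xi)$, so $\phi(\xi)=\P[\ln H\leq\xi]$ is log-concave by (F1). Since $1/Y_t$ is uniform on $[1,1/t]$,
\begin{equation}\label{eq:Ft}
F_t(e^\xi)=\frac{t}{1-t}\int_0^{\ln(1/t)}\phi(\xi+\beta v)e^v\,\d v .
\end{equation}
By (F1), $\ln F_t(x)$ is a concave nondecreasing function of $\ln x$, and is therefore concave in $x$. Thus $-\theta X_t$ is IFR.

Let $t<t'<1$. For $v_1<v_2$, log-concavity makes $\phi(\xi+\beta v_2)/\phi(\xi+\beta v_1)$ nonincreasing in $\xi$. Split the integral in \eqref{eq:Ft} at $\ln(1/t')$. The ratio of the upper part to the lower part is then nonincreasing in $\xi$, and so $F_t/F_{t'}$ is nonincreasing. This means that $-\theta X_{t'}\leq_{\rm hr}-\theta X_t$.

Fix $n\geq1$ and put $W_t=H_1-\theta\sum_{i=1}^{n-1}X_t^{(i)}$, with independent copies of $X_t$. As $m\geq1$, the density $f$ is log-concave, so $H_1$ is IFR. By (F2) and (F3), $W_t$ is IFR and $W_{t'}\leq_{\rm hr}W_t$. Consequently,
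\[
Q_t(x)=\P[W_t>x\mid W_t>0],\qquad x\geq0,
\]
is nonincreasing in both $t$ and $x$.

{\bf Step 2: Ratios of consecutive coverage probabilities.} Let $0<a<1$. Conditioned on coverage with $n$ satellites, $T_n$ is distributed as a variable $\tilde T_a$ whose density is proportional to $(1-t)^{n-1}g_n(t)$ on $[a,1]$; see \eqref{eq:pg}. By Lemma~\ref{lem:add},
\begin{equation}
\frac{p_{n+1}(a)}{p_n(a)}=\E\left[Q_{\tilde T_a}\!\left(\theta H\max\{\tilde T_a,Y_a\}^\beta\right)\right],
\end{equation}
with $\tilde T_a$, $Y_a$, and $H$ independent. Increasing $a$ truncates a fixed density further from the left, so $\tilde T_a$ is stochastically increasing in $a$. So is $Y_a$. By Step~1, $p_{n+1}(a)/p_n(a)$ is nonincreasing in $a$.

{\bf Step 3: The maximizer.} Let $0<a<a'<1$ and $\rho_n=p_n(a')/p_n(a)$. By Step~2, $\rho_n$ is nonincreasing in $n\geq1$. Also $\rho_2<1=\rho_1$, because $J_2$ is almost surely strictly increasing in $a$ and $f>0$ on $(0,\infty)$.

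Set $N=N^\star(a)$, and let $K$ have the law $\P[K=n]=p_n(a)\pi_n/P(N;a)$. The identity $NP'=\sum_n(n-N)p_n\pi_n$ at $a$ gives $\E[K]=N$. The same identity at $a'$ gives
\[
NP'(N;a')=P(N;a)\,{\rm Cov}(K,\rho_K)<0 .
\]
By Theorem~\ref{th:opt}, $N^\star(a')<N^\star(a)$.

Finally, each $p_n$ is continuous on $[0,1]$ by dominated convergence. Hence $D$ is jointly continuous in $(N,a)$ and strictly increasing in $N$, so $N^\star$ is continuous. Strict monotonicity therefore extends to the closed interval.

\section{Proof of Theorem \ref{th:law}}\label{app:law}
Here $c,C>0$ denote constants that depend only on $m$ and $\alpha$ and may change between occurrences. From the definition of $Y_t$,
\begin{equation}\label{eq:Lam}
\max\{t^\beta,2^{-\beta}t\}\leq\Lambda(t)\leq1,\qquad \Lambda(t)\leq\Lambda(t')\leq(t'/t)^\beta\Lambda(t)\quad(0<t\leq t'\leq1).
\end{equation}
The bound $2^{-\beta}t$ comes from the event $U\leq t$. For $N\geq1$, put $w=\max\{a,1/N\}$ and
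\[
B(N)=\left(N\Lambda(w)\right)^{m-1}\left(\Lambda(a)+N^{-\beta}\right).
\]
By \eqref{eq:Lam}, $2^{-\beta}\leq N\Lambda(w)\leq N$, so $cN^{-\beta}\leq B(N)\leq2N^{m-1}$. Also, $B$ changes by a bounded factor when $N$ does. We claim that
\begin{equation}\label{eq:claim}
c\,\theta^mB(N)e^{-C\theta N}\leq e^{-N}D(N)\leq C\theta^mB(N)\qquad\text{for }N\geq4 .
\end{equation}

Average \eqref{eq:d} over the Poisson number of satellites and condition on $T=t_y:=a+(1-a)y/N$. This gives
\begin{equation}\label{eq:piv}
e^{-N}D(N)=\int_0^Ne^{-y}\,\P\left[\theta J\leq H_1<\theta(J+\Delta)\mid T=t_y\right]\d y .
\end{equation}
Under this conditioning, $\Delta=H\max\{t_y,Y_a\}^\beta$ is independent of $J$. The variable $J$ is compound Poisson, with on average $N-y$ summands distributed as $X_{t_y}$. Its mean is $\bar J=(N-y)\Lambda(t_y)$, and its $j$th cumulant lies between $0$ and $\E[H^j]\bar J$. Expanding the moment of order $\lceil m\rceil$ in cumulants and applying Jensen's inequality gives $\E[J^{m-1}]\leq C(1+\bar J)^{m-1}$.

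{\bf Upper bound.} We have $f(x)\leq Cx^{m-1}$ and $\E[\Delta^m]\leq C\E[\Delta]$. So the probability in \eqref{eq:piv} is at most
\[
C\theta^m\E\left[\Delta(J+\Delta)^{m-1}\right]\leq C\theta^m\E[\Delta](1+\bar J)^{m-1}.
\]
From $t_y\leq(1+y)w$ and \eqref{eq:Lam},
\[
1+\bar J\leq C(1+y)^\beta N\Lambda(w),\qquad \E[\Delta]\leq\Lambda(a)+t_y^\beta\leq2(1+y)^\beta\left(\Lambda(a)+N^{-\beta}\right).
\]
Integrating against $e^{-y}$ proves the upper bound in \eqref{eq:claim}.

{\bf Lower bound.} Keep only $1\leq y\leq2$. Then $t_y\geq w$, so $2^{-\beta-1}\leq N\Lambda(w)/2\leq\bar J\leq N$, and hence $\E[J^2]\leq C\bar J^2$. The Paley--Zygmund and Markov inequalities give $\P[\bar J/2\leq J\leq C\bar J]\geq c$. On this event, if also $H\leq1$, the density $f$ is at least $c(\theta\bar J)^{m-1}e^{-C\theta N}$ throughout $[\theta J,\theta(J+\Delta)]$. This interval has length $\theta\Delta$, and
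\[
\E\left[\Delta\,{\bf 1}\{H\leq1\}\right]\geq c\max\{\Lambda(a),N^{-\beta}\}.
\]
Multiplying these estimates proves the lower bound in \eqref{eq:claim}.

{\bf Solving $D(N)=1$.} Suppose first that $\theta\leq\theta_0$, for a sufficiently small $\theta_0=\theta_0(m,\alpha)$. Then $e^{-\ell}\leq\theta\leq2e^{-\ell}$, and \eqref{eq:claim} gives
\[
D(m\ell/2)\leq Ce^{-m\ell/2}\ell^{m-1}<1,\qquad D(2m\ell)\geq c\,e^{m\ell}\ell^{-\beta}>1 .
\]
Thus $m\ell/2<N^\star<2m\ell$. It follows that $\theta N^\star\leq C$ and $c\leq B(N^\star)/B(\ell)\leq C$. Taking logarithms in \eqref{eq:claim} at $N=N^\star$ yields $N^\star=m\ell-\ln B(\ell)+O(1)$, which is \eqref{eq:law}.

If $\theta>\theta_0$, then $\ell$ and $|\ln B(\ell)|$ are bounded. So is $N^\star$, by \eqref{eq:bounds} with $k=1$, because $1-p_2(0)$ is positive at $\theta_0$ and nondecreasing in $\theta$. Hence \eqref{eq:law} holds in this range as well.

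\section{Proof of Theorem \ref{th:noise}}\label{app:noise}
Here $p_n$ includes the noise, and \eqref{eq:mix} remains valid. We have $p_1>0$. Since $J_n\geq a^\beta\sum_{i=2}^nH_i$, we also have $p_n\to0$. So $P$ is positive for $N>0$ and tends to zero as $N\to0$ and as $N\to\infty$.

{\bf Case 1.} Let $\mathcal L(x)=\E[e^{-xH}]$, $\kappa(x)=\E[He^{-xH}]$, and $\mu=N/(1-a)$. Conditioning on $T$ and using the generating functional of the PPP gives
\begin{equation}\label{eq:ray}
P=\int_a^1\mu e^{-\mu\psi(t)-st^\beta}\d t,\qquad \psi(t)=1-a-t\int_t^1\frac{\mathcal L(\theta r^\beta)}{r^2}\,\d r>0 .
\end{equation}
Differentiating and integrating by parts, we find
\[
\psi'(t)=\int_{\theta t^\beta}^\infty\max\{1,(\theta/x)^{1/\beta}\}\kappa(x)\,\d x>0,\qquad \psi''(t)=-\theta\beta t^{\beta-2}\kappa(\theta t^\beta).
\]
Put $\chi(t)=e^{-st^\beta}/\psi'(t)$. Then $(\ln\chi)'=\beta t^{\beta-1}(\theta/V(t)-s)$, where
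\[
V(t)=\frac{t\psi'(t)}{\kappa(\theta t^\beta)}=\int_0^\infty\frac{\kappa(\theta t^\beta+y)}{\kappa(\theta t^\beta)}\max\left\{t,\left(\frac{\theta t^\beta}{\theta t^\beta+y}\right)^{1/\beta}\right\}\d y .
\]
The function $\kappa$ is log-convex by H\"older's inequality, so both factors in the integrand are nondecreasing in $t$. Hence there is a $t_0\in[a,1]$ with $\chi'\geq0$ on $(a,t_0)$ and $\chi'\leq0$ on $(t_0,1)$.

Integrating \eqref{eq:ray} by parts gives $P=\int e^{-\mu\psi}\d\nu$, where
\[
\nu=\chi(a)\delta_a+\chi'(t)\,\d t-\chi(1)\delta_1 .
\]
The positive part $\nu_+$ is supported on $[a,t_0]$ and the negative part $\nu_-$ on $[t_0,1]$. We now apply the classical rule-of-signs argument \cite{karlin}:
\[
-e^{\mu\psi(t_0)}\frac{\d P}{\d\mu}=\int\psi\,e^{\mu(\psi(t_0)-\psi)}\d\nu_+-\int\psi\,e^{-\mu(\psi-\psi(t_0))}\d\nu_- .
\]
The right side is nondecreasing in $\mu$. It is strictly increasing, because at least one of the two atoms is not at $t_0$. So $P$ has at most one critical point. Its limits at $0$ and $\infty$ force exactly one, which is the maximum.

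{\bf Case 2.} We show that $p_{n+1}\leq p_n$ for $n\geq1$, using the coupling of Lemma~\ref{lem:add}. On the event $Y_a>T_n$, we have $T_{n+1}=T_n$ and $J_{n+1}\geq J_n$. There, coverage with $n+1$ satellites implies coverage with $n$.

Now condition on $T_n=t$ and $Y_a\leq t$. Let $S(x)=\P[W_t>x]$, with $W_t$ as in Appendix~\ref{app:mono}. Coverage with $n$ satellites has probability $S(st^\beta)$. Dropping the noise shows that coverage with $n+1$ satellites has probability at most $\E[S(\theta Ht^\beta)]$.

For $m\geq1$ we have $f(x+y)\geq f(x)e^{-my}$ when $x,y>0$, and integration over $y$ gives $f(x)\leq m\P[H_1>x]$. Averaging over the interference, we obtain $-S'(st^\beta)/S(st^\beta)=m\zeta$ for some $\zeta\in[0,1]$. The function $S$ is log-concave by Appendix~\ref{app:mono}, so $S(x)\leq S(st^\beta)e^{-m\zeta(x-st^\beta)}$ for all $x$. With $\omega=\zeta t^\beta\in[0,1]$, it follows that
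\[
\E[S(\theta Ht^\beta)]\leq S(st^\beta)\left(\frac{e^{\omega s}}{1+\omega\theta}\right)^m\leq S(st^\beta),
\]
because $\ln(1+\omega\theta)\geq\omega\ln(1+\theta)\geq\omega s$. Hence $p_{n+1}\leq p_n$.

By \eqref{eq:mix},
\[
e^NP'(N)=p_1-\sum_{n\geq1}(p_n-p_{n+1})\frac{N^n}{n!}.
\]
The coefficients $p_n-p_{n+1}$ are nonnegative and sum to $p_1>0$. This function therefore decreases strictly from $p_1$ to $-\infty$, which proves the claim.

\end{document}
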